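\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\let\eps=\varepsilon
\def\dvec{{\boldsymbol{d}}}
\def\calF{\mathcal{F}}
\def\calG{\mathcal{G}}
\def\calN{\mathcal{N}}
\def\calS{\mathcal{S}}
\def\dmax{d_{\max}}
\def\dmin{d_{\min}}
\def\E{\operatorname{\mathbb{E}}}
\def\Var{\operatorname{Var}}
\def\tr{\operatorname{tr}}
\def\dto{\xrightarrow{\ \mathrm{d}\ }}

\title{The distribution of the number of spanning trees\\ in random graphs with given degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a central limit theorem for the logarithm of the number of spanning trees in the giant component of a uniformly random simple graph with given degrees. For a convergent supercritical degree distribution, a bounded moment of any order greater than one suffices. The limiting variance is expressed through resistances in Galton--Watson trees, and it vanishes only in the asymptotically regular case. We also treat comparable degrees growing almost as fast as the number of vertices, and we extend Janson's log-normal law for $\calG(n,p)$ from $p\ge n^{-1/2}$ down to $p=(1+\eps)/n$. The main tool is a general central limit theorem for graphs with given degrees, proved without the configuration model.
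\end{abstract}

\section{Introduction}\label{s:intro}

Let $\tau(G)$ denote the number of spanning trees of a graph $G$. It is a minor of the Laplacian matrix, it is the order of the sandpile group when $G$ is connected, and ratios of such numbers give effective resistances. For random graphs, much is known about its average and its exponential order. Its distribution has been found only for graphs which are regular or fairly dense.

Let $\dvec=\dvec(n)=(d_1,\ldots,d_n)$ be a graphical sequence of positive integers, with sum $2m$, mean $d$, minimum $\dmin$ and maximum $\dmax$. Write $\Gamma_\dvec$ for the set of simple graphs on $\{1,\ldots,n\}$ with these degrees, $\calG_\dvec$ for a uniformly random element of $\Gamma_\dvec$, and $\tau_\dvec=\tau(\calG_\dvec)$. The binomial random graph is denoted by $\calG(n,p)$. Limits are taken as $n\to\infty$, and ``whp'' means with probability tending to~1.

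The order of $\E\tau_\dvec$ for bounded degrees is due to McKay~\cite{McKsub}. Greenhill, Isaev, Kwan and McKay~\cite{GIKM} found its asymptotic value whenever $\dmax^4=o((d-2)n)$, and dense sequences were considered in~\cite{GIM}. The typical exponential order of $\tau$ was found by McKay~\cite{McK81} for random regular graphs. Lyons~\cite{Lyons} found it for all locally convergent sequences of connected graphs with bounded average degree, including the giant component of $\calG(n,c/n)$; see also~\cite{LPS}. These results determine $\log\tau$ to within $o(n)$.

As for the distribution, Janson~\cite{Janson94} proved that $\log\tau(\calG(n,p))$ is asymptotically normal when $p=\Omega(n^{-1/2})$ and $p$ is bounded away from~1. Greenhill, Kwan and Wind~\cite{GKW} found the limit law of $\tau_\dvec/\E\tau_\dvec$ for cubic graphs, and Greenhill, Isaev and Liang~\cite{GIL} did so for regular graphs of any fixed degree. These proofs rest on moments of $\tau$. For sparse irregular graphs such moments are dominated by atypical graphs, so we work with $\log\tau$ directly.

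Since a sparse random graph may be disconnected, we define
\[ X(G)=\log\tau(\text{the component of $G$ with the most edges}), \]
breaking ties arbitrarily. Following Gao and Ohapkin~\cite{GO}, let $J$ be the sum of the $\dmax$ largest entries of $\dvec$. We always assume that
\begin{equation}\label{H}
 J\le m/(\log m)^{10}.
\end{equation}
Let $n_k$ be the number of entries equal to $k$. In the case of bounded average degree we also assume that
\begin{equation}\label{conv}
 n_k/n\to\pi_k\quad(k\ge1),\qquad d\to\mu=\sum_k k\pi_k<\infty .
\end{equation}

To describe the variance, let $T$ be the Galton--Watson tree in which each vertex independently has \emph{label} $k$, and $k-1$ children, with probability $k\pi_k/\mu$. Keep each edge independently with probability $t$, and let $T_t$ be the resulting component of the root, with its labels. Let $(T',T'_t)$ be an independent copy of $(T,T_t)$. For a symmetric square-integrable function $K=K(T,T')$, put
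\[
 \bar K=K-\E(K\mid T)-\E(K\mid T')+\E K,\qquad
 \sigma^2(K)=\frac\mu2\int_0^1\E\Bigl[\E(\bar K\mid T_t,T'_t)^2\Bigr]\,dt .
\]
Let $r$ and $r'$ be the effective resistances from the root to infinity in $T$ and $T'$, and define
\[
 K_\tau=\begin{cases}\log(1+r+r')&\text{if } r+r'<\infty,\\ 0&\text{otherwise.}\end{cases}
\]
We can now state our main theorem.

\begin{thm}\label{main}
Suppose that \eqref{H} and \eqref{conv} hold and that $\sum_k k(k-2)\pi_k>0$, where the sum may be infinite. Then $X=X(\calG_\dvec)$ satisfies
\[ \frac{X-\E X}{\sqrt n}\dto\calN\bigl(0,\sigma^2(K_\tau)\bigr). \]
The constant $\sigma^2(K_\tau)$ is finite, and it is zero if and only if $\pi_k=1$ for some $k$.
\end{thm}

For growing degrees the variance has a closed form.

\begin{thm}\label{growing}
Suppose that \eqref{H} holds, $d\to\infty$, $\dmax=O(\dmin)$ and $\frac1n\sum_j d/d_j\to1+\vartheta$. Then $\calG_\dvec$ is connected whp, and there are constants $a_n$ such that
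\[ \sqrt{2d^3/n}\,\bigl(X(\calG_\dvec)-a_n\bigr)\dto\calN(0,\vartheta^2). \]
\end{thm}

The same ideas apply to the binomial random graph.

\begin{thm}\label{binomial}
Let $X=X(\calG(n,p))$.
\begin{itemize}
\item[\emph{(i)}] If $np\to c\in(1,\infty)$ then $(X-\E X)/\sqrt n\dto\calN(0,\sigma_c^2)$, where
\[ \sigma_c^2=\frac c2\int_0^1\E\Bigl[\E(K_\tau\mid U_t,U'_t)^2\Bigr]\,dt\in(0,\infty). \]
Here $T,T'$ have Poisson offspring distribution with mean $c$, and $U_t,U'_t$ are $T_t,T'_t$ with the labels erased.
\item[\emph{(ii)}] If $np\to\infty$ and $p\le n^{-1/2}$ then $\sqrt{p/2}\,(X-\E X)\dto\calN(0,1)$.
\end{itemize}
\end{thm}

We make some comments on these statements.
\begin{itemize}
\item Condition \eqref{H} holds if $\dmax^2\le m/(\log m)^{10}$, so it covers the sequences of~\cite{GIKM}. By H\"older's inequality it also holds if $\sum_j d_j^{1+\eps}=O(n)$ for some $\eps>0$. This includes power laws with any exponent greater than~2. In Theorem~\ref{growing} it allows any $d\le n/(\log n)^{11}$.
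\item The inequality in Theorem~\ref{main} is the usual criterion for a giant component. Vertices of degree 1 and 2 are permitted, and $d$ may be less than~2.
\item Theorem~\ref{binomial} and~\cite{Janson94} together give asymptotic normality whenever $\liminf np>1$ and $\limsup p<1$.
\item We do not evaluate the centring constants to the precision of the fluctuations, and we do not treat near-critical graphs. When the limiting variance is zero, our theorems give only an upper bound on the fluctuations.
\end{itemize}

For regular graphs of fixed degree at least 3, the ratio $\tau_\dvec/\E\tau_\dvec$ has a positive limit in distribution~\cite{GKW,GIL}. Irregular graphs behave differently, even when they are connected whp.

\begin{cor}
Suppose that Theorem~\ref{main} applies with $\sigma^2(K_\tau)>0$, or that Theorem~\ref{growing} applies with $\vartheta>0$ and $d=o(n^{1/3})$. If $\E\tau_\dvec>0$ then $\tau_\dvec/\E\tau_\dvec\to0$ in probability.
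\end{cor}

\begin{proof}
Fix $0<\eps<A$. The ratio exceeds $A$ with probability at most $1/A$. If it lies in $[\eps,A]$ then the graph is connected and $X$ lies in a deterministic interval of length $\log(A/\eps)$. This has probability $o(1)$, because $X$ has a continuous limit law on a scale tending to infinity.
\end{proof}

\subsection{Outline of the proofs}\label{s:outline}

Theorem~\ref{main} is an instance of a general result. Write $G=\calG_\dvec$, and list its edges as $e_1,\ldots,e_m$ in uniformly random order, with independent uniformly random orientations. Put $G_i=G-e_1-\cdots-e_i$. The \emph{neighbourhood of depth $k$} of a vertex is the rooted graph formed by the paths of length at most $k$ starting there, with each vertex $z$ labelled by $d_z$. Convergence of neighbourhoods means convergence at each fixed depth.

\begin{thm}\label{general}
Assume \eqref{H} and \eqref{conv}. Let $F=F_n$ be a real function on the graphs with vertex set $\{1,\ldots,n\}$ which changes by at most $(\log m)^3$ when an edge is deleted. Let $D_i=F(G_{i-1})-F(G_i)$. Suppose that there is a symmetric function $K$ such that, for $i=1,2,3$,
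\begin{itemize}
\item[\emph{(i)}] $\E D_i^4=O(1)$;
\item[\emph{(ii)}] $D_i$ and the neighbourhoods in $G_i$ of the two ends of $e_i$ converge jointly in distribution to $(K(T,T'),T,T')$.
\end{itemize}
Then $(F(G)-\E F(G))/\sqrt n\dto\calN(0,\sigma^2(K))$.
\end{thm}

The closest earlier results are those of Barbour and R\"ollin~\cite{BR}, for sums of local statistics in the configuration model, and of Janson~\cite{Janson20}, who obtained central limit theorems for simple graphs when $\sum_jd_j^2=O(n)$. See also the recent work~\cite{JLS} on weighted matchings. Without the second moment condition, a random configuration is simple with vanishing probability. As far as we know, even the following consequence of Theorem~\ref{general} is new in that range.

\begin{cor}\label{giant}
Under the conditions of Theorem~\ref{main}, let $Y$ be the number of vertices in the component of $\calG_\dvec$ with the most edges. If $\pi_1>0$ then $(Y-\E Y)/\sqrt n$ converges to a non-degenerate normal distribution.
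\end{cor}

We reveal $e_1,e_2,\ldots$ in turn and show that the increments of the Doob martingale of $F$ are approximately local. This plan comes from geometric probability~\cite{KL,Penrose}. It was used in~\cite{2SAT} for the number of solutions of random 2-SAT, and a related limit theorem for the Ising model on $\calG(n,c/n)$ appears in~\cite{Ising}. There are two obstacles in our setting.

First, conditional expectations in $\calG_\dvec$ must be compared to within $o(1)$. A switching nearly matches up the two conditional distributions, but it sometimes fails, and conditioning on failure could shift the mean of $F$ a long way. We observe that failure is decided by just five pairs of vertices. The shift is therefore bounded by quantities of the kind being estimated, and we obtain a contracting recursion. This is done in Section~\ref{s:switch}, and Theorem~\ref{general} follows in Section~\ref{s:general}.

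Secondly, the increments of $\log\tau$ depend on effective resistances, which are neither local nor bounded. We handle them in Section~\ref{s:resist} using Foster's identity. The remaining sections prove Theorems~\ref{main}--\ref{binomial}.

Throughout, $L=\log m$, $\delta=L^{-7}$, and $n$ is sufficiently large. We identify graphs with their edge sets, and write $o_p(1)$ for a quantity which tends to zero in probability. In Sections~\ref{s:switch}--\ref{s:growing}, $c$ and $C$ are positive constants which may change from line to line.

\section{Switchings and martingales}\label{s:switch}

In this section we assume only \eqref{H}. Let $S$ be a proper subset of some graph in $\Gamma_\dvec$. Its \emph{residual degrees} are $g_z(S)=d_z-\deg_S(z)$, and their sum is $M(S)=2(m-|S|)$. Call $S$ \emph{good} if
\begin{equation}\label{good}
 \sum_{x:\,xz\in H}g_x(S)+L^2\max_x g_x(S)\le\delta M(S)
\end{equation}
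for every vertex $z$ and every $H\in\Gamma_\dvec$ containing $S$. Let $S_j=\{e_1,\ldots,e_j\}$, and let $\calF_j$ be the $\sigma$-field generated by $e_1,\ldots,e_j$.

\begin{lemma}\label{l:good}
Every such $S$ with $|S|\le m/2$ is good. With probability $1-O(m^{-10})$, the set $S_j$ is good for all $j\le m-m^{1/3}$.
\end{lemma}

\begin{proof}
The left side of \eqref{good} is at most $(1+L^2)J$, which gives the first claim.

For the second, put $\alpha=(m-j)/m$ and $g=g(S_j)$. Given $G$, the set $G\setminus S_j$ is a uniformly random set of $\alpha m$ of its edges. By Chernoff's bound for sampling without replacement, with probability $1-O(m^{-11})$ all vertices $z$ satisfy
\[ g_z\le2\alpha d_z+CL,\qquad\sum_{x:\,xz\in G}g_x\le2\alpha J+CL . \]
If $H\supseteq S_j$, then $z$ has at most $g_z\le\dmax$ neighbours in $H$ which are not neighbours in $G$. Their residual degrees sum to at most $2\alpha J+CLg_z$. Hence the left side of \eqref{good} is $O(L^2(\alpha J+L))$. This is $o(\delta\alpha m)$, by \eqref{H} and the bound $\alpha m\ge m^{1/3}$.
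\end{proof}

Let $uv$, $xa$, $yb$ be oriented edges of $H\in\Gamma_\dvec$. Call this triple \emph{valid} if the six vertices are distinct, except that $x=y$ is allowed, and none of $ux,vy,ab$ belongs to $H$. A valid triple defines a \emph{switching at $uv$}, which takes $H$ to
\[ H'=H-uv-xa-yb+ux+vy+ab\in\Gamma_\dvec. \]
Switchings of this kind go back to McKay and Wormald~\cite{MW}, and estimates like part~(i) of the next lemma appear in~\cite{McKsub,GO}. The new point is part~(ii). We say that $F:\Gamma_\dvec\to\mathbb R$ is \emph{$\Lambda$-Lipschitz} if $|F(H)-F(H')|\le\Lambda\,|H\triangle H'|$ for all $H,H'\in\Gamma_\dvec$.

\begin{lemma}\label{l:switch}
Let $S$ be good.
\begin{itemize}
\item[\emph{(i)}] Suppose that $A\supseteq S$, $|A\setminus S|\le L$ and $\Pr(A\subseteq G)>0$. Then for every pair $uv\notin A$,
\[ \Pr(uv\in G\mid A\subseteq G)\le(1+O(\delta))\,g_u(A)g_v(A)/M(A). \]
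\item[\emph{(ii)}] Let $F$ be $\Lambda$-Lipschitz, and let $uv\notin S$ satisfy $\Pr(uv\in G\mid S\subseteq G)>0$. Then
\[ \E(F\mid S\subseteq G,\ uv\in G)-\E(F\mid S\subseteq G,\ uv\notin G) \]
differs by $O(\delta\Lambda)$ from the average of $F(H)-F(H')$ over all switchings at $uv$ with $S\subseteq H\cap H'$.
\end{itemize}
\end{lemma}

\begin{proof}
A \emph{class of order at most $i$} is a nonempty set
\[ \{H\in\Gamma_\dvec: A\subseteq H,\ H\cap B=\emptyset\},\qquad\text{where } A\supseteq S\text{ and }|A\setminus S|+|B|\le i. \]
Fix such a class with $i\le6L$, and a pair $uv\notin A\cup B$. Split the class into $\Omega^1$ and $\Omega^0$, according as $uv$ is present or absent. Write $g=g(A)$ and $M=M(A)$. Then $g\le g(S)$, and $M=(1-O(\delta))M(S)$ by \eqref{good}. Let $\calS$ be the set of switchings at $uv$ from $\Omega^1$ to $\Omega^0$.

A \emph{forward proposal} at $H\in\Omega^1$ is an ordered pair $xa,yb$ of oriented edges of $H\setminus A$. There are $M^2$ of these. A proposal can fail to give an element of $\calS$ only if two of the six vertices coincide, or one of $ux,vy,ab$ lies in $H\cup B$. Choose $xa$ first and then $yb$. Each obstruction puts an end of the edge being chosen either among the $H$-neighbours of a known vertex or in a known set of $O(L)$ vertices. By \eqref{good}, the proportion of proposals which fail is $O(\delta)$, for every $H$.

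A \emph{backward proposal} at $H'\in\Omega^0$ consists of edges $ux,vy$ and an oriented edge $ab$, all in $H'\setminus A$. There are $g_ug_vM$ of these. Here $x,y\notin\{u,v\}$, since $uv\notin H'$. The proposal reverses an element of $\calS$ unless $ab$ meets $\{u,v,x,y\}$ or one of $xa,yb$ lies in $H'\cup B$. For each $x$ and $y$ this excludes a proportion $O(\delta)$ of the choices of $ab$. Therefore
\[ |\calS|=(1-O(\delta))\,M^2\,|\Omega^1|=(1-O(\delta))\,g_ug_vM\,|\Omega^0| . \]
This proves (i), and shows that $\Omega^0$ is nonempty whenever $\Omega^1$ is.

Let $I$ be the mean of $F$ on $\Omega^1$ minus its mean on $\Omega^0$, with $I=0$ if either set is empty. For every $i\ge0$, let $W_i$ be the maximum of $|I|$ over all classes of order at most $i$ and all pairs. Specifying the status of one more pair changes the mean of $F$ on such a class by at most $W_i$.

Return to our fixed class, and suppose that $\Omega^1\ne\emptyset$. Choose $H\in\Omega^1$ and a forward proposal uniformly at random. Condition on the proposal and on which of $ux,vy,ab$ are edges. This decides whether the proposal fails. Since all graphs have the same number of proposals, $H$ is now uniform on a class obtained from $\Omega^1$ by specifying the status of at most five pairs, namely $xa,yb,ux,vy,ab$. The mean of $F$ on this class is within $5W_{i+5}$ of its mean on $\Omega^1$. Failure has probability $O(\delta)$, so the mean of $F(H)$ given success is within $O(\delta W_{i+5})$ of the mean on $\Omega^1$.

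The same argument applies to backward proposals and $\Omega^0$. In both experiments a successful proposal is a uniformly random element of $\calS$. Hence
\begin{equation}\label{recursion}
 I=\frac1{|\calS|}\sum_{\calS}\bigl(F(H)-F(H')\bigr)+O(\delta W_{i+5}).
\end{equation}
In particular $W_i\le6\Lambda+C\delta W_{i+5}$ for $i\le6L$, while $W_i\le2m\Lambda$ for all $i$. Iterating $\lceil L\rceil$ times gives
\[ W_5\le12\Lambda+2m\Lambda(C\delta)^L=O(\Lambda). \]
Now (ii) is \eqref{recursion} with $i=0$.
\end{proof}

To \emph{expose an edge at $u$} is to reveal a uniformly random edge of $G$ at $u$, among those not yet revealed. We may also reveal a uniformly random unrevealed edge of the whole graph. After any sequence of such steps, $G$ is uniform among the graphs containing the revealed set $A$. If Lemma~\ref{l:switch}(i) applies to $A$, then the other end $z$ of the next edge exposed at $u$ satisfies
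\begin{equation}\label{expose}
 \Pr(z=v)\le(1+O(\delta))\,g_v(A)/M(A)\qquad\text{for all }v.
\end{equation}
So the law of $z$ is within $O(\delta)$ of $g(A)/M(A)$ in total variation. Likewise, the two ends of a uniformly random unrevealed edge are within $O(\delta)$ of two independent samples from this distribution.

For $j\le m-2$, let $G'$ be obtained from $G$ by switching the triple $(e_j,e_{j+1},e_{j+2})$, with $G'=G$ if the triple is not valid. Define
\[ \Delta_j=F(G)-F(G'),\qquad V_j=\E\bigl[\E(\Delta_j\mid\calF_j)^2\bigm|\calF_{j-1}\bigr]. \]
The distribution of $\Delta_j$ does not depend on $j$.

\begin{lemma}\label{l:clt}
Let $F$ be $\Lambda$-Lipschitz, where $\Lambda\le L^3$. Suppose that $\E\Delta_1^4=O(1)$, and that for each $t\in(0,1)$ the variable $V_{\lceil tm\rceil}$ converges in probability to a constant $v(t)$. Then
\[ \frac{F(G)-\E F(G)}{\sqrt m}\dto\calN\Bigl(0,\int_0^1v(t)\,dt\Bigr). \]
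\end{lemma}

\begin{proof}
We use the martingale central limit theorem~\cite[Corollary~3.1]{HH} in the following form. If a martingale difference array satisfies Lindeberg's condition, and the sum of the conditional variances in a row tends in probability to a constant $s^2$, then the row sums converge to $\calN(0,s^2)$.

Let $\xi_j=\E(F\mid\calF_j)-\E(F\mid\calF_{j-1})$ and $m'=\lfloor m-m^{1/3}\rfloor$. Since
\[ |F(G)-\E(F\mid\calF_{m'})|\le2\Lambda(m-m')=o(\sqrt m), \]
we need only consider $j\le m'$. Suppose that $S=S_{j-1}$ is good. Write $g=g(S)$ and $M=M(S)$, and let $P_{uv}$ be the conditional probability that $uv\in G\setminus S$. If $e_j=uv$ then $\xi_j=(1-P_{uv})I$, where $I$ is the difference in Lemma~\ref{l:switch}(ii). Given $\calF_j$, the triple $(e_j,e_{j+1},e_{j+2})$ is valid with probability $1-O(\delta)$, and it is then a uniformly random switching. Hence
\[ \xi_j=(1-P_{e_j})\bigl(\E(\Delta_j\mid\calF_j)+O(\delta\Lambda)\bigr). \]
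By Lemma~\ref{l:switch}(i) and \eqref{good},
\[ \E(P_{e_j}\mid\calF_{j-1})=\frac1M\sum_{u,v}P_{uv}^2\le\frac2{M^2}\sum_ug_u\sum_vP_{uv}\,g_v\le2\delta . \]
Thus $|\xi_j|=O(\Lambda)$ when $S_{j-1}$ is good, and $|\xi_j|\le2m\Lambda$ always. By Lemma~\ref{l:good}, the variables $\xi_j/\sqrt m$ satisfy Lindeberg's condition, and uniformly for $j\le m'$,
\[ \E\bigl(\xi_j-\E(\Delta_j\mid\calF_j)\bigr)^2=O(\delta\Lambda^2)=o(1). \]
It follows that $\E|\E(\xi_j^2\mid\calF_{j-1})-V_j|=o(1)$. Since $\E V_j^2\le\E\Delta_1^4=O(1)$, we also have $\E|V_{\lceil tm\rceil}-v(t)|\to0$. Bounded convergence in $t$ now shows that $m^{-1}\sum_{j\le m'}\E(\xi_j^2\mid\calF_{j-1})$ tends to $\int_0^1v(t)\,dt$ in mean.
\end{proof}

\section{Proof of Theorem~\ref{general}}\label{s:general}

Reveal a fixed number of uniformly random edges, delete them, and expose the neighbourhoods of their ends to a fixed depth. By \eqref{expose} and \eqref{conv}, each vertex found has label $k$ with probability $k\pi_k/\mu+o(1)$. It is new whp, since $\dmax=o(m)$. So these neighbourhoods are whp disjoint trees, and they converge jointly to independent copies of $T$.

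We check the conditions of Lemma~\ref{l:clt}. Fix $t\in(0,1)$, let $j=\lceil tm\rceil$, and write $(e_j,e_{j+1},e_{j+2})=(uv,xa,yb)$. Let $G^-$ be $G$ with these three edges deleted. The triple is valid whp, and in that case
\[ \Delta_j=\bigl(F(G)-F(G^-)\bigr)-\bigl(F(G')-F(G^-)\bigr). \]
The tuple $(G,uv,xa,yb)$ is uniform among all graphs in $\Gamma_\dvec$ with three distinct oriented edges marked. The map taking it to $(G',ux,vy,ab)$ is an injection from the valid tuples into the same set. So, on the event of validity, the law of the second tuple is bounded above by the law of the first. Each bracket is a sum of three increments of the form $D_i$, and hypothesis~(i) gives $\E\Delta_j^4=O(1)$.

By Fatou's lemma, $\E K^4<\infty$. Given $\eps>0$, choose a bounded symmetric function $K^*$, depending only on the two trees up to some depth $k$, with $\|K-K^*\|_2\le\eps$. For vertices $z,z'$, let $K^*_{zz'}$ be its value on their neighbourhoods in $G^-$, or zero if these are not trees. Put
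\[ \Delta^*=K^*_{uv}+K^*_{xa}+K^*_{yb}-K^*_{ux}-K^*_{vy}-K^*_{ab}. \]
Applying (i) and (ii) to the six increments gives
\begin{equation}\label{approx}
 \limsup_{n\to\infty}\|\Delta_j-\Delta^*\|_2\le6\eps .
\end{equation}

Next we compute $\E(\Delta^*\mid\calF_j)$. Let $S=S_{j-1}$. A \emph{sample} will mean a vertex chosen from the distribution $g(S)/M(S)$, and its \emph{cluster} is its neighbourhood of depth $k$ in the graph $S$. A sample is the first end of a uniformly random oriented edge of $G\setminus S$. So, up to an error $O(1/m)$ in total variation, we may realise two conditionally independent samples as the first ends of $e_j$ and $e_{j+1}$. Given $G,e_j,e_{j+1}$, the set $S$ is a uniformly random set of $j-1$ of the other edges. By the first paragraph, the two clusters are whp disjoint, and they converge to independent copies of $T_t$ cut at depth $k$. This identifies the first two moments of the conditional probability, given $S$, of each possible cluster. Consequently the conditional law of the cluster of a sample converges in probability, in total variation, to the law of $T_t$ cut at depth $k$.

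Now condition on $\calF_j$ and reveal $xa$ and $yb$. Construct the six neighbourhoods in $G^-$ by exposing the missing edges one at a time, adding the cluster of each vertex found. By \eqref{expose}, for any fixed number of steps, $x,a,y,b$ and the vertices found can be coupled whp with independent samples. The event that two clusters meet has probability $o(1)$, and hence conditional probability $o_p(1)$. On the other hand, $T$ is constructed from $T_t$ in the same way, by attaching an independent copy of $T_t$ in place of each missing child and repeating. That construction needs finitely many steps to complete depth $k$.

It follows that, given $\calF_j$, the six neighbourhoods are asymptotically independent. Those of $x,a,y,b$ have the law of $T$. Those of $u$ and $v$ have the law of $T$ conditioned on $T_t$ agreeing with their respective clusters. Therefore $\E(\Delta^*\mid\calF_j)$ equals, up to $o_p(1)$, the function
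\[ \E\bigl(K^*+2\E K^*-\E(K^*\mid T)-\E(K^*\mid T')-\E K^*\bigm|T_t,T'_t\bigr)=\E(\bar K^*\mid T_t,T'_t) \]
evaluated at the clusters of $u$ and $v$. Given $\calF_{j-1}$, the vertices $u,v$ are themselves asymptotically independent samples. As $K^*$ is bounded, we obtain
\[ V^*:=\E\bigl[\E(\Delta^*\mid\calF_j)^2\bigm|\calF_{j-1}\bigr]=\|\E(\bar K^*\mid T_t,T'_t)\|_2^2+o_p(1). \]
Finally, $\|V_j^{1/2}-(V^*)^{1/2}\|_2\le\|\Delta_j-\Delta^*\|_2$ and $\|\bar K-\bar K^*\|_2\le\eps$. Using \eqref{approx} and letting $\eps\to0$, we see that $V_j\to\|\E(\bar K\mid T_t,T'_t)\|_2^2$ in probability. The theorem follows from Lemma~\ref{l:clt}, since $m/n\to\mu/2$. \qed

\section{Components and resistances}\label{s:resist}

In this section we assume \eqref{H}, and that for some constants $k_0$ and $c_0>0$,
\begin{equation}\label{super}
 \frac1{2m}\sum_{j=1}^n d_j\bigl(\min\{d_j,k_0\}-2\bigr)\ge c_0 .
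\end{equation}
This holds under the conditions of Theorem~\ref{main}. The constants below depend only on $k_0$ and $c_0$.

We \emph{explore} a component by repeatedly exposing an edge at a vertex already reached. The ends of unexposed edges at reached vertices are called \emph{free ends}. A vertex is \emph{old} if it is a starting vertex or an end of a revealed edge. When a step finds the vertex $z$, put $\chi=-2$ if $z$ is old and $\chi=d_z-2$ otherwise. The change in the number of free ends is at least $\chi$.

Fix a small constant $\eta>0$, and suppose that the old vertices have total degree at most $2\eta m$. By \eqref{expose}, the law of $z$ is then within $O(\eta)$ of $\dvec/2m$ in total variation, and $z$ is old with probability $O(\eta)$. By \eqref{super}, if $\eta$ is small enough then $\chi$ stochastically dominates, whatever the past, an integer variable $\zeta$ with
\[ -2\le\zeta\le k_0,\qquad\E\zeta\ge c_0/2 . \]
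So we may couple the steps with independent copies of $\zeta$ such that $\chi\ge\zeta$. A sum of $x$ such copies is at most $c_0x/4$ with probability at most $e^{-cx}$.

Any $s$ vertices have total degree at most $\max\{J,s^2\}$, as we see by comparing $s$ with $\dmax$. Hence
\begin{equation}\label{volume}
 \text{any set of at most $L^{11}$ vertices has total degree } O(m/L^{10}).
\end{equation}
Call a component \emph{small} if it has at most $L^2$ edges, and \emph{large} otherwise.

\begin{lemma}\label{l:comp}
\begin{itemize}
\item[\emph{(i)}] For $i\le3$ and $x\le L^2$, the component of $G_i$ containing a specified end of $e_i$ has exactly $x$ edges with probability at most $e^{-cx}$.
\item[\emph{(ii)}] With probability $1-O(m^{-5})$, the graph $G$ has exactly one large component.
\item[\emph{(iii)}] The expected number of small components of $G$ containing a cycle is $O(L^4)$.
\end{itemize}
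\end{lemma}

\begin{proof}
For (i), reveal $e_1,\ldots,e_i$ and explore. If the exploration ends at step $x$ then the first $x$ copies of $\zeta$ have nonpositive sum.

For (ii), take two vertices $u,u'$. Explore from $u$ until its component is exhausted or the total degree $w$ of the reached vertices is at least $\eta m$. Except with probability $O(e^{-cL^2})$, there are at least $c_0x/4$ free ends after each step $x\ge L^2$. So if the component is large, we stop with $w\ge\eta m$. The number of free ends after step $x$ is $w-2x$, so it is at least $cm$ when we stop. If $u'$ has not been reached, explore from $u'$ for up to $L^2$ steps. By the total variation estimate following \eqref{expose}, each step has probability at least $c$ of joining the two explorations. Thus $u,u'$ lie in different large components with probability $O(e^{-cL^2})$, and we may sum over all pairs.

An exploration from a new vertex finds a large component with probability at least $c$, since with such probability all partial sums of the copies of $\zeta$ are nonnegative. By \eqref{volume} we may make $L^2$ attempts. So a large component exists with probability $1-O(e^{-cL^2})$.

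For (iii), explore from a given vertex, and give up if the total degree reached exceeds $2L^2$. There are $O(L^2)$ steps, and each closes a cycle with probability $O(L^2/m)$. Now sum over the $n\le2m$ starting vertices.
\end{proof}

Give every edge unit resistance. We use standard facts about electrical networks, which can be found in~\cite{LP}. In particular, Foster's identity says that the effective resistances across the edges of a connected graph on $N$ vertices sum to $N-1$. For a graph $H$, let $H^\eps$ be the network obtained by joining every vertex to a new vertex $\partial$ with conductance $\eps$. Write $R(e)$ and $R^\eps(e)$ for the effective resistances across $e$ in $H$ and $H^\eps$. By Rayleigh's principle, $R(e)\ge R^\eps(e)$.

The next lemma is a quantitative form of the known fact that uniform spanning trees of locally convergent graphs converge to the wired spanning forest~\cite{AL}.

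\begin{lemma}\label{l:foster}
For every graph $H$ on $n$ vertices and $0<\eps\le1$,
\[ \sum_{e\in H}\bigl(R(e)-R^\eps(e)\bigr)\le3n\sqrt\eps . \]
\end{lemma}

\begin{proof}
We may assume that $H$ is connected. Let $\mathcal L$ be its Laplacian matrix. Then
\[ \sum_eR^\eps(e)=\tr\bigl(\mathcal L(\mathcal L+\eps I)^{-1}\bigr)=n-\eps\sum_vR^\eps(v,\partial), \]
so the sum in the lemma equals $\eps\sum_vR^\eps(v,\partial)-1$. Let $k=\min\{n,\lceil\eps^{-1/2}\rceil\}$. Take a subtree with $k$ vertices containing $v$, and send flow $1/k$ from $v$ to $\partial$ by way of each of its vertices. Thomson's principle gives $R^\eps(v,\partial)\le k+1/(\eps k)$. The sum is therefore at most $\eps kn+(n/k-1)\le2n\sqrt\eps+n\sqrt\eps$.
\end{proof}

Define
\[ F_\tau(H)=\sum_{\text{components $H_0$ of $H$}}\log\tau(H_0). \]
Let $e=uv\in H$, and let $\rho\in(0,\infty]$ be the effective resistance between $u$ and $v$ in $H-e$. By Kirchhoff's formula,
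\begin{equation}\label{kirchhoff}
 F_\tau(H)-F_\tau(H-e)=\begin{cases}\log(1+\rho)&\text{if }\rho<\infty,\\0&\text{if }\rho=\infty.\end{cases}
\end{equation}
This difference lies in $[0,\log n]$. Also $R(e)=h(\rho)$, where $h(s)=s/(1+s)$ and $h(\infty)=1$. Similarly $R^\eps(e)=h(\rho^\eps)$, where $\rho^\eps$ is the resistance between $u$ and $v$ in $(H-e)^\eps$.

For the rest of this section, fix $i\le3$ and take $H=G_{i-1}$ and $e=e_i$. Let $D$ be the difference in \eqref{kirchhoff}. Since $e$ is a uniformly random edge of $H$, Lemma~\ref{l:foster} gives
\begin{equation}\label{markov}
 \E\,|h(\rho)-h(\rho^\eps)|\le C\sqrt\eps .
\end{equation}

\begin{lemma}\label{l:moment}
We have $\E D^4=O(1)$.
\end{lemma}

\begin{proof}
Let $\eps=L^{-9}$. First consider a Galton--Watson tree with offspring distribution $\max\{\zeta+1,0\}$. This distribution is bounded and has mean $\nu\ge1+c_0/2$. So the generation sizes $Z_s$ satisfy $\E Z_s^2\le C\nu^{2s}$. Let $k$ be least such that $\nu^k\ge1/\eps$. Send flow $\nu^{-k}$ from the root to each vertex of generation $k$, and from there to $\partial$ through a conductance $\eps$. The expected energy is at most
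\[ \sum_{s=1}^k\nu^s\,\nu^{-2k}\,\E Z_{k-s}^2+\eps^{-1}\nu^{-k}\le C . \]
The total flow $Z_k/\nu^k$ is at least $\frac12$ with probability at least $c$, by the Paley--Zygmund inequality. The first $k$ generations have expected size $O(1/\eps)$. By Markov's inequality, there are constants $\theta,C_1>0$ such that, with probability at least $\theta$, these generations contain at most $C_1/\eps$ vertices and have resistance at most $C_1$ from the root to $\partial$.

Now reveal $e_1,\ldots,e_i$ and explore from $u$ in $H-e$ for $x$ steps, where $1\le x\le L^{1/2}$. If the component is exhausted and $\rho<\infty$, then some step found $v$. This has probability $O(x\dmax/m)=O(L^{-9})$. Apart from an event of probability at most $e^{-cx}$, if the component is not exhausted then we have at least $c_0x/4$ free ends.

In that case we make $\lceil c_0x/8\rceil$ successive trials. A trial exposes an edge at one of these free ends, and grows the above tree to depth $k$ from the vertex found. At each new vertex $z$ it exposes only $\max\{\zeta+1,0\}\le d_z-1$ further edges, where $\zeta$ is the copy coupled with the step that found $z$. The trial is abandoned as soon as it finds an old vertex or exceeds $C_1/\eps$ steps. Thus it uses at most two of the original free ends, and all the trials can be made. By \eqref{volume}, a trial finds an old vertex with probability $O(\eps^{-1}L^{-10})=o(1)$. So, whatever the past, each trial has probability at least $\theta/2$ of showing that the resistance from $u$ to $\partial$ in $(H-e)^\eps$ is at most $x+1+C_1$.

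The same holds for $v$. Since resistance satisfies the triangle inequality,
\[ \Pr(\rho^\eps>y,\ \rho<\infty)\le Ce^{-cy}+CL^{-9}\qquad(1\le y\le L^{1/2}). \]
If $\rho^\eps\le y$ and $\rho>3y$ then $h(\rho)-h(\rho^\eps)\ge1/(4y)$. By \eqref{markov}, this has probability $O(y\sqrt\eps)=O(L^{-4})$. Hence
\[ \Pr(3y<\rho<\infty)\le Ce^{-cy}+CL^{-4} \]
for $1\le y\le L^{1/2}$, and then for all $y\ge1$ by monotonicity. The lemma follows from \eqref{kirchhoff}, because $D\le\log n\le L+1$.
\end{proof}

For $\calG(n,c/n)$, the limit of $\rho$ in the next proof goes back to Grimmett and Kesten~\cite{GK}.

\begin{lemma}\label{l:local}
Suppose also that \eqref{conv} holds. Then $D$ and the neighbourhoods of $u$ and $v$ in $H-e$ converge jointly in distribution to $(K_\tau,T,T')$.
\end{lemma}

\begin{proof}
Couple the graph with $(T,T')$ so that, for each fixed $k$, the two neighbourhoods of depth $k$ are whp disjoint and agree with those of the trees. Let $r_k$ be the resistance in $T$ from the root to generation $k$, so that $r_k\uparrow r$. Let $r_k^\eps$ be the resistance from the root to $\partial$ when $T$ is cut at depth $k$ and every vertex is joined to $\partial$ with conductance $\eps$. Use primes for the same quantities in $T'$. By Rayleigh's principle, whp
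\[ \rho\ge r_k+r'_k\qquad\text{and}\qquad\rho^\eps\le r_k^\eps+(r_k^\eps)' . \]

Suppose that $r<\infty$, and take a unit flow to infinity with energy $r$. Divert it to $\partial$ at generation $k$. The added energy is $1/\eps$ times the energy on the edges entering generation $k$, which tends to zero. So $\limsup_kr_k^\eps\le r$ for each $\eps>0$, and this is trivial if $r=\infty$. Let $n\to\infty$, then $k\to\infty$, then $\eps\to0$. Using \eqref{markov}, we find that $h(\rho)-h(r+r')\to0$ in probability.

Thus $D\to K_\tau$ in probability on the event $r+r'<\infty$. A supercritical Galton--Watson tree is almost surely transient when it is infinite~\cite{LP}. So on the complementary event, one of the trees is almost surely finite. Then $e$ is whp a bridge, and $D=0=K_\tau$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s:main}

By \eqref{kirchhoff} and Lemmas~\ref{l:moment} and~\ref{l:local}, Theorem~\ref{general} applies to $F_\tau$ with $K=K_\tau$. In particular $\E K_\tau^4<\infty$. A graph with $x$ edges has at most $2^x$ spanning trees, so Lemma~\ref{l:comp}(ii) and (iii) give
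\begin{equation}\label{FX}
 \E\,|F_\tau(G)-X(G)|=O(L^6).
\end{equation}
This proves the convergence. It remains to decide when the variance is zero.

\begin{lemma}\label{l:positive}
Let $K$ be symmetric and square-integrable, and write $K_{ij}=K(T^{(i)},T^{(j)})$ for independent copies $T^{(1)},\ldots,T^{(4)}$ of $T$. If $\sigma^2(K)=0$ then $K_{13}+K_{24}=K_{14}+K_{23}$ almost surely.
\end{lemma}

\begin{proof}
As $t\to1$, the tree $T_t$ agrees with $T$ to any fixed depth with probability tending to~1. Approximating $\bar K$ by bounded functions of bounded depth, we see that $\E(\bar K\mid T_t,T'_t)\to\bar K$ in mean square. So $\sigma^2(K)=0$ implies $\bar K=0$. Then $K$ is a function of $T$ plus a function of $T'$, which gives the identity.
\end{proof}

Apply this to $K=K_\tau$, and let $s_1,\ldots,s_4$ be the resistances of the four trees. If $\pi_1>0$, then with positive probability $s_1,s_3$ are finite and $s_2=s_4=\infty$. In this case $K_{13}>0$ and the other three terms vanish, so the variance is positive.

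If $\pi_1=0$, then all the resistances are almost surely finite, and
\[ (1+s_1+s_4)(1+s_2+s_3)-(1+s_1+s_3)(1+s_2+s_4)=(s_2-s_1)(s_4-s_3). \]
So the variance is positive unless $r$ is almost surely constant. If $r$ is constant, the series and parallel laws give $1/r=(k-1)/(1+r)$ whenever $\pi_k>0$, and only one $k$ can satisfy this. Conversely, if $\pi_k=1$ then $K_\tau$ is constant and the variance is zero. This completes the proof of Theorem~\ref{main}. \qed

\begin{proof}[Proof of Corollary~\ref{giant}]
Let $F$ count the vertices in small components. Deleting an edge changes $F$ by $O(L^2)$. The increment $D_i$ is bounded in absolute value by the number of vertices in small components of $G_i$ which contain an end of $e_i$. So $\E D_i^4=O(1)$, by Lemma~\ref{l:comp}(i). The same lemma shows that an end of $e_i$ has probability $O(e^{-ck})$ of lying in a small component which reaches depth $k$. Hence hypothesis~(ii) of Theorem~\ref{general} holds, where $-K$ is the order of the finite tree if exactly one of $T,T'$ is finite, and $K=0$ otherwise. By Lemma~\ref{l:comp}(ii), $Y=n-F(G)$ with probability $1-O(m^{-5})$. Finally, the identity in Lemma~\ref{l:positive} fails when $T^{(1)},T^{(3)}$ are infinite and $T^{(2)},T^{(4)}$ are finite.
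\end{proof}

\section{Proof of Theorem~\ref{growing}}\label{s:growing}

Here all degrees are $\Theta(d)$, and \eqref{H} implies that $d=o(n)$. For $H\in\Gamma_\dvec$, let $Q=Q(H)$ be the symmetric matrix with $Q_{ik}=(d_id_k)^{-1/2}$ if $ik\in H$, and $Q_{ik}=0$ otherwise. Denote its eigenvalues by $1=\lambda_1\ge\cdots\ge\lambda_n\ge-1$. The matrix tree theorem gives
\begin{equation}\label{mtt}
 \tau(H)=\frac{\prod_jd_j}{2m}\,\prod_{i=2}^n(1-\lambda_i).
\end{equation}

\begin{lemma}\label{l:gap}
There is a constant $\gamma\in(0,1)$ such that whp $\lambda_2(Q(G))\le1-\gamma$. Moreover, whp every two vertices of $G$ have $o(d)$ common neighbours.
\end{lemma}

\begin{proof}
Let $U$ be a set of $k\ge1$ vertices with total degree $w\le m$. Expose $\ell=\lfloor w/20\rfloor\ge cdk$ edges at vertices of $U$. By \eqref{expose}, each has its other end in $U$ with conditional probability at most $q=0.6\,w/m$. So, for a small absolute constant $\beta>0$, the probability that at most $\beta\ell$ of them leave $U$ is at most
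\[ \sum_{s\le\beta\ell}\binom\ell s\,q^{(1-\beta)\ell}\le q^{\ell/2}. \]
Since $q\le\min\{0.6,Ck/n\}\le(k/en)^c$, this is at most $(k/en)^{cdk}$. There are at most $(en/k)^k$ sets of size $k$, and $d\to\infty$. So whp every such $U$ has at least $cw$ edges leaving it. Cheeger's inequality gives the first claim.

Fix $\eps>0$ and let $s=\lceil\eps d\rceil$. By Lemmas~\ref{l:good} and~\ref{l:switch}(i), two given vertices have $s$ common neighbours with probability at most
\[ \binom ns(Cd/n)^{2s}\le\bigl(Cd/(\eps n)\bigr)^{\eps d}. \]
This is $o(n^{-2})$, as we see by treating $d\le\sqrt n$ and $d>\sqrt n$ separately.
\end{proof}

Choose a smooth function $f$ on $\mathbb R$ which equals $\log(1-x)$ on $[-1,1-\gamma]$, and put $F(H)=d^2\tr f(Q(H))$. By \eqref{mtt} and Lemma~\ref{l:gap}, whp $G$ is connected and $X(G)-F(G)/d^2$ equals a deterministic constant. We will apply Lemma~\ref{l:clt} to $F$.

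For $H,H'\in\Gamma_\dvec$, write $Q,Q'$ for their matrices and $Q_s=sQ+(1-s)Q'$. Then
\begin{equation}\label{trace}
 F(H)-F(H')=d^2\int_0^1\sum_{i\ne k}(Q-Q')_{ik}\,f'(Q_s)_{ik}\,ds .
\end{equation}
The matrix $Q_s$ has norm at most 1, nonnegative entries of size $O(1/d)$, and row sums $O(1)$. So its columns have length $O(d^{-1/2})$. On $[-1,1]$ we have $f'(x)=-1-x-x^2+x^3\psi(x)$ with $\psi$ bounded. Let $\boldsymbol e_i$ be the $i$th unit vector. By the Cauchy--Schwarz inequality, for $i\ne k$,
\begin{equation}\label{entry}
 \bigl|f'(Q_s)_{ik}+(Q_s)_{ik}\bigr|\le(Q_s^2)_{ik}+C\,\|Q_s^2\boldsymbol e_i\|\,\|Q_s\boldsymbol e_k\|=O(1/d).
\end{equation}
Hence $F$ is $O(1)$-Lipschitz, and $\Delta_j$ is bounded.

Now let $H=G$, and let $H'=G'$ be the result of switching $(e_j,e_{j+1},e_{j+2})=(uv,xa,yb)$. By Lemma~\ref{l:gap}, whp all off-diagonal entries of $Q_s^2$ are $o(1/d)$. Its diagonal entries are $O(1/d)$ and its row sums are $O(1)$, so $\|Q_s^2\boldsymbol e_i\|^2=o(1/d)$. The bound in \eqref{entry} therefore improves to $o(1/d)$. Writing $\phi_i=d/d_i$, we obtain from \eqref{trace} that
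\[ \Delta_j=-(\phi_u\phi_v+\phi_x\phi_a+\phi_y\phi_b-\phi_u\phi_x-\phi_v\phi_y-\phi_a\phi_b)+o_p(1). \]

Let $j=\lceil tm\rceil$. Under the distribution $\dvec/2m$, the bounded function $\phi$ has mean 1 and variance $\vartheta+o(1)$. Since $G\setminus S_{j-1}$ is a uniformly random set of $(1-t+o(1))m$ edges of $G$, the same holds under $g(S_{j-1})/M(S_{j-1})$, up to $o_p(1)$. By the remarks following \eqref{expose}, as the three edges are revealed, their ends are asymptotically independent samples from this distribution. Hence
\[ \E(\Delta_j\mid\calF_j)=-(\phi_u-1)(\phi_v-1)+o_p(1),\qquad V_j=\vartheta^2+o_p(1). \]
Lemma~\ref{l:clt} gives $(F-\E F)/\sqrt m\dto\calN(0,\vartheta^2)$. Since $d^2/\sqrt m=\sqrt{2d^3/n}$, the theorem follows. \qed

\section{Proof of Theorem~\ref{binomial}}\label{s:binomial}

Each random graph $G$ in this section is uniform given its degree sequence. We discard isolated vertices when applying earlier lemmas. By standard concentration bounds, \eqref{H} and \eqref{super} hold with fixed constants, with probability $1-O(n^{-5})$. When the average degree tends to $c>1$, condition \eqref{conv} holds in probability, and $T$ has Poisson offspring distribution with mean $c$. So Lemma~\ref{l:moment} and \eqref{FX} apply in all cases, and Lemma~\ref{l:local} applies when the average degree converges. By \eqref{FX}, it is enough to prove the theorem for $F=F_\tau$.

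\begin{proof}[Proof of (i)]
Let $N$ be Poisson with mean $-\binom n2\log(1-p)\sim cn/2$. Now let $e_1,\ldots,e_N$ be independent uniformly random pairs of vertices. The set $G$ of pairs which occur is distributed as $\calG(n,p)$.

First let $N$ be deterministic, with $N\sim cn/2$. Let $D^{(j)}$ be the decrease in $F$ when the $j$th term is omitted from the list. By independence, the increments of the Doob martingale are
\[ \xi_j=\E(D^{(j)}\mid\calF_j)-\E(D^{(j)}\mid\calF_{j-1}), \]
and $|\xi_j|\le\log n$. Given $G$, the pair $e_j$ is a uniformly random edge. It is repeated in the list with probability $O(1/n)$. So Lemmas~\ref{l:moment} and~\ref{l:local} hold for $D^{(j)}$.

Let $j=\lceil tN\rceil$ and argue as in Section~\ref{s:general}, with samples now being uniformly random vertices. The clusters in $S_{j-1}$ of two samples are whp disjoint and converge to independent copies of $U_t$. Given $\calF_j$, the later pairs join any fixed number of vertices to asymptotically independent Poisson numbers of samples, with mean $(1-t)c$. This is the rule which constructs $T$ from $U_t$. Approximating $K_\tau$ by a bounded function of bounded depth, as before, we obtain
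\[ \E(\xi_j^2\mid\calF_{j-1})\to w(t):=\Var\E(K_\tau\mid U_t,U'_t) \]
in mean. By the martingale central limit theorem, $(F-\E F)/\sqrt n$ converges to $\calN(0,\frac c2\int_0^1w(t)\,dt)$.

Write $a(N)$ for the mean of $F$ when there are $N$ pairs. Then $a(N)-a(N-1)=\E D^{(N)}$, which is always at most $\log n$ and tends to $\E K_\tau$ whenever $N\sim cn/2$. So for Poisson $N$,
\[ \frac{a(N)-\E a(N)}{\sqrt n}=\frac{N-\E N}{\sqrt n}\,\E K_\tau+o_p(1)\dto\calN\Bigl(0,\frac c2(\E K_\tau)^2\Bigr). \]
The previous limit holds along every sequence $N\sim cn/2$, so $(F-a(N))/\sqrt n$ is asymptotically independent of this term. The two variances sum to $\sigma_c^2$, which is positive because $\E K_\tau>0$.
\end{proof}

\begin{proof}[Proof of (ii)]
Put $\lambda=np$ and fix a pair $e=uv$. Let $\rho$ be the resistance between $u$ and $v$ in $G-e$, and let $D=F(G+e)-F(G-e)$. Up to isomorphism, $(G+e,e)$ has the law of $G$ with a uniformly random edge, weighted by the number $|G|$ of edges. As $|G|$ is sharply concentrated, Lemmas~\ref{l:moment} and~\ref{l:local} carry over to a fixed pair. In particular $\E D^4=O(1)$. We claim that
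\begin{equation}\label{claim}
 \E(\lambda D-2)^2\to0 .
\end{equation}

Foster's identity gives $\binom n2p\,\E h(\rho)\le n-1$, that is, $\E(\lambda h(\rho))\le2$. Identifying all vertices other than $u$ and $v$ shows that $\rho\ge1/\deg(u)+1/\deg(v)$, with degrees taken in $G-e$. So $\lambda h(\rho)\ge2-o_p(1)$. These two bounds imply that $\lambda h(\rho)\to2$ in probability, and hence $\lambda D\to2$ in probability.

To control the tail, write $G$ as the union of $k=\lfloor\lambda/2\rfloor$ independent copies of $\calG(n,p')$, where $(1-p')^k=1-p$. Then $np'\to2$. Remove $e$ from each copy. By Lemma~\ref{l:local}, there is a constant $\theta>0$ such that each copy independently has effective conductance at least $\theta$ between $u$ and $v$ with probability at least $\theta$. Effective conductance is superadditive when networks are superposed, by Dirichlet's principle. The probability that some pair lies in more than 12 copies is at most $n^2(2p)^{13}=O(n^{-4})$. By Chernoff's bound, there is a constant $C$ such that
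\[ \Pr(\rho>C/\lambda)\le e^{-\lambda/C}+O(n^{-4}). \]
Outside this event, $\lambda D\le C$. By the Cauchy--Schwarz inequality and the bound $\lambda^2\le n$, the event itself contributes $o(1)$ to $\E(\lambda D)^2$. This proves \eqref{claim}.

The Efron--Stein inequality now gives
\[ \Var\Bigl(F(G)-\frac2\lambda\,|G|\Bigr)\le\binom n2p\,\E\Bigl(D-\frac2\lambda\Bigr)^2=o(1/p). \]
Since $2|G|/\lambda$ is asymptotically normal with variance $(2+o(1))/p$, the proof is complete.
\end{proof}

\end{document}
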